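\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[Uniform stability of concentration]{Sharp stability of concentration in the Paley--Wiener space, uniformly in the time--bandwidth product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a stability estimate for concentration in the Paley--Wiener space whose dependence on the time--bandwidth product is optimal. The deficit controls the distance of the function from a translated prolate spheroidal wave function and the distance of the set from the interval with the same center. The control of the set is quadratic, then linear, then exponential, and all three regimes occur. The proof straightens the set by a measure-preserving rational map and lowers the secondary peaks of an eigenfunction by a Loewner flow. It assumes neither the optimality of intervals nor the description of the equality cases.
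\end{abstract}

\maketitle

\section{Introduction}

\subsection{The concentration problem}
Let $PW$ be the space of $f\in L^2(\R)$ whose Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$ vanishes outside $[-1/2,1/2]$. For $s>0$ put $I_s=(-s/2,s/2)$, and let $\lambda_0(s)>\lambda_1(s)>\dots$ be the eigenvalues of the form $\int_{I_s}|f|^2$ on $PW$. The first eigenfunction is the prolate spheroidal wave function $\psi_s$ of Slepian and Pollak \cite{SP}, normalized by $\|\psi_s\|_2=1$ and $\psi_s(0)>0$. For a measurable set with $|E|=s$, the deficit is
\[
\Delta(f,E)=\lambda_0(s)\|f\|_2^2-\int_E|f|^2,\qquad f\in PW.
\]
Donoho and Stark conjectured that $\Delta(f,E)\ge0$ and proved it for $s\le0.8$ \cite{DS89,DS93}. The conjecture was settled by Abreu and Speckbacher \cite{AS}. Gorbachev and Tikhonov \cite{GT} extended their variational method to $L^p$ norms of polynomials on the circle, with uniqueness of the extremal pair, and announced results for Paley--Wiener spaces.

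Stability was first studied by Zelent \cite{Z}. Following that paper, we write
\[
d_a(f)=\inf_{\theta\in\R}\|f-e^{i\theta}\psi_s(\cdot-a)\|_2,\qquad
D_a(E)=\Delta(\psi_s(\cdot-a),E),\qquad
\mathcal D(E)=\min_{a\in\R}D_a(E),
\]
and call a point $a_E$ attaining the minimum an optimal center. By \cite[Theorem 1]{Z}, for each $s$ there is a constant $C_s$ such that, for $\|f\|_2=1$,
\begin{align}
\mathcal D(E)+d_{a_E}(f)^2&\le C_s\Delta(f,E),\label{eq:Z1}\\
s^{-2}|E\triangle(I_s+a_E)|^2+d_{a_E}(f)^2&\le C_s\Delta(f,E).\label{eq:Z2}
\end{align}
The proof takes the description of the equality cases as an input and argues by compactness. It gives no bound for $C_s$.

\subsection{Motivation: the dependence on the time--bandwidth product}
For the short-time Fourier transform with Gaussian window, the inequality of Nicola and Tilli \cite{NT} has a stable version whose constant depends explicitly on the measure of the set \cite{GGRT}; see \cite{GO} for polynomials. In the Paley--Wiener space this dependence is an essential part of the question. The number $1-\lambda_0(s)$ is of order $(1+s)^{1/2}e^{-\pi s}$, so for large $s$ a pair $(f,E)$ can be far from optimal and still have an exponentially small deficit.

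When $E$ is an interval, the distance of $f$ from the optimizer is governed by the spectral gap $\lambda_0(s)-\lambda_1(s)$, which is comparable to $s(1-\lambda_0(s))$. The best one can hope for is that the same gap governs all sets. We prove this, and we find the corresponding sharp estimate for the set.

\subsection{The main results}
The letters $c,C$ denote positive absolute constants, which may vary between occurrences, and $A\asymp B$ means $cB\le A\le CB$. Let
\[
\eta(E)=\min_{\|f\|_2=1}\Delta(f,E),\qquad \alpha(E)=\min_{a\in\R}|E\triangle(I_s+a)|.
\]
Thus $\alpha(E)/s$ is the Fraenkel asymmetry of $E$.

\begin{theorem}[Uniform stability]\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every $s>0$ and every measurable $E$ with $|E|=s$ there is $a\in\R$ such that, with $\alpha=|E\triangle(I_s+a)|$, all $f\in PW$ with $\|f\|_2=1$ satisfy
\begin{equation}\label{eq:main}
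\Delta(f,E)\ge c\,(1-\lambda_0(s))\left(s\,d_a(f)^2+\frac{s\alpha^2}{1+s\alpha}\,e^{c\alpha}\right).
\end{equation}
\end{theorem}

In particular, at one and the same center,
\begin{equation}\label{eq:cor}
d_a(f)^2\le\frac{C\,\Delta(f,E)}{\lambda_0(s)-\lambda_1(s)},\qquad
\left(\frac{|E\triangle(I_s+a)|}{s}\right)^2\le\frac{C(1+s)\,\Delta(f,E)}{s^3(1-\lambda_0(s))}.
\end{equation}
Section~\ref{sec:sharp} shows that both factors in \eqref{eq:cor} have the optimal order for all $s$. It also shows that for every $s$ and every $0<\alpha\le s$ there is a set with $|E|=s$, $\alpha(E)=\alpha$ and
\begin{equation}\label{eq:upper}
\eta(E)\le C(1-\lambda_0(s))\frac{s\alpha^2}{1+s\alpha}\,e^{2\alpha}.
\end{equation}
So only the absolute constants in \eqref{eq:main}, including the one in the exponent, can be improved. For the function we obtain a numerical constant.

\begin{theorem}[Function estimate]\label{thm:function}
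For every measurable $E$ with $|E|=s>0$ there is $a\in\R$ such that
\[
\Delta(f,E)\ge\frac{s\lambda_0'(s)}{100}\Bigl(\|f\|_2^2-|\langle f,\psi_s(\cdot-a)\rangle|^2\Bigr),\qquad f\in PW.
\]
\end{theorem}

Here $\lambda_0'(s)\asymp1-\lambda_0(s)$. The last theorem concerns the quantities and constants of \cite{Z}.

\begin{theorem}[Weighted discrepancy]\label{thm:disc}
Let $|E|=s>0$.
\begin{enumerate}
\item[(i)] If $\eta(E)\le c\,s(1+s)^{-2}(1-\lambda_0(s))$, then $\eta(E)\le\mathcal D(E)\le2\eta(E)$, and \eqref{eq:main} holds at every optimal center.
\item[(ii)] The best constant $S_s$ in the inequality $\mathcal D(E)\le S_s\eta(E)$ satisfies
\[
S_s\le1+\frac{100\lambda_0(s)}{s\lambda_0'(s)},\qquad \log S_s\sim\pi s\quad(s\to\infty).
\]
\item[(iii)] For $s\le1$ the best constants in \eqref{eq:Z1} and \eqref{eq:Z2} are comparable to $s^{-1}$ and $s^{-3}$, respectively. For $s\ge1$ both lie between $cs^{-3/2}e^{\pi s}$ and $Cs^{1/2}e^{\pi s}$.
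\end{enumerate}
\end{theorem}

In (iii) the center is prescribed to be $a_E$, and we do not determine the exact power of $s$ for large $s$. There is no such gap in Theorem~\ref{thm:main}.

\subsection{Changes of variables and the proof strategy}
Section~\ref{sec:local} deals with intervals. It diagonalizes the deficit at the zeros of $\psi_s$, in the spirit of Gaussian quadrature, and proves a local comparison with the correct dependence on $s$. The cancellation of endpoint values in that comparison is the idea of \cite[Proposition 1]{Z}.

Section~\ref{sec:function} proves Theorem~\ref{thm:function}. A finite union of intervals is the preimage of $I_s$ under a measure-preserving rational map. Such maps go back to Boole \cite{Boole}; compare also \cite{StW}. The change of variables is the spectral averaging formula for rank-one perturbations \cite{SW}. We observe that it turns $f$ into a vector-valued function which is still band-limited, and this gives $\Delta\ge0$ at once. It does the same for a one-parameter family of unimodular multiples of $f$, and comparing these shows that the map is close to a translation.

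Section~\ref{sec:global} treats the set. We deform an eigenfunction by a Loewner flow which lowers one critical value and fixes the others. This amounts to shortening one tooth of the comb associated with a function with real zeros \cite{EY}. Combs were used for the sharp Remez inequality by Tikhonov and Yuditskii \cite{TY}.

\section{The local estimate}\label{sec:local}

We abbreviate $r=s/2$, $I=I_s$, $\psi=\psi_s$, and put
\[
\kappa=\psi(r)^2,\qquad Q(g)=\Delta(g,I),\qquad q(g)=\frac{Q(g)}{s\kappa},\qquad \sinc x=\frac{\sin\pi x}{\pi x}.
\]
The form $Q$ is nonnegative, and $Q(\psi,g)=0$ for all $g\in PW$. We often use that $\|g\|_\infty\le\|g\|_2$ in $PW$. A \emph{top eigenfunction} of $E$ is a normalized $f\in PW$ with $\Delta(f,E)=\eta(E)$. ``Large $s$'' means $s$ above an absolute constant.

The following facts are classical \cite{SP,Slepian,Fuchs}. The function $\psi$ is real, even, and positive on $[-r,r]$. On $[-1/2,1/2]$, $\widehat\psi(\xi)$ is a positive multiple of $\psi(s\xi)$. Moreover,
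\begin{equation}\label{eq:ode}
((x^2-r^2)\psi')'+(\pi^2x^2-\chi)\psi=0,\qquad 0<\chi<\pi^2r^2/3,
\end{equation}
where $\chi\sim\pi r$ as $s\to\infty$. As $s\to0$ we have $\lambda_0\sim s$ and $\lambda_1=o(s)$, while for fixed $n$
\begin{equation}\label{eq:fuchs}
1-\lambda_n(s)\sim\frac{4\sqrt\pi\,8^n}{n!}(\pi r)^{n+1/2}e^{-\pi s}\qquad(s\to\infty).
\end{equation}

\begin{lemma}\label{lem:real}
Every $E$ has a real top eigenfunction with only real zeros.
\end{lemma}

\begin{proof}
The top eigenspace is finite-dimensional and contains a real $f\ne0$. If $f(w)=0$ with $w\notin\R$, then $f(x)(x-\bar w)/(x-w)$ has the same modulus as $f$ on $\R$, so it lies in the eigenspace. Hence so does $f/(x-w)$. We may therefore keep dividing by pairs of nonreal zeros. The quotients are linearly independent, so the process stops.
\end{proof}

In particular the zeros of $\psi$ are real, and they are simple by \eqref{eq:ode}. Write them as $r<z_1<z_2<\dots$ and $z_{-k}=-z_k$, and let $u_k=(z_k^2-r^2)^{1/2}$. Then
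\begin{equation}\label{eq:product}
\psi(x)=\sqrt\kappa\prod_{k\ge1}\Bigl(1-\frac{x^2-r^2}{u_k^2}\Bigr),\qquad
m(x):=-\frac{\psi'(x)}{\psi(x)}=\sum_{k\ge1}\frac{2x}{z_k^2-x^2}.
\end{equation}
Evaluating \eqref{eq:ode} at $0$ and $r$ gives
\begin{equation}\label{eq:sums}
\sum_{k\ge1}\frac2{z_k^2}=\frac\chi{r^2},\qquad
\sum_{k\ge1}\frac1{u_k^2}=\frac{\pi^2}4-\frac{\chi}{4r^2}\in\Bigl(\frac{\pi^2}6,\frac{\pi^2}4\Bigr).
\end{equation}
Thus $u_1>2/\pi$. Also, $\psi$ is log-concave on $I$, and $\chi x/r^2\le m(x)\le\chi x/(r^2-x^2)$ on $[0,r)$. The lower bound for $m$ gives $\lambda_0\le\psi(0)^2r\sqrt{\pi/\chi}$. Multiplying \eqref{eq:ode} by $\psi$ and integrating gives $\pi^2\int_Ix^2\psi^2\le\chi\lambda_0$, which bounds $\int\xi^2\widehat\psi^{\,2}$. Hence, for large $s$,
\begin{equation}\label{eq:gauss}
\psi(x)\ge cs^{-1/4}e^{-Cx^2/s}\quad(|x|\le r/2),\qquad \|\psi'\|_2^2\le C/s.
\end{equation}

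\begin{lemma}\label{lem:pointwise}
\begin{enumerate}
\item[(a)] On $\R$, the function $\psi^2-\kappa$ has the sign of $r^2-x^2$, and
\[
|\psi^2-\kappa|\ge c\max\{\psi^2,\kappa\}\min\{1,|x^2-r^2|\}.
\]
\item[(b)] If $x>r$ and $u=(x^2-r^2)^{1/2}\ge1/2$, then $\psi^2+(u\psi'/x)^2\le C\kappa(1+s)/(ux)$.
\item[(c)] The gaps $h_k=\min_{l\ne k}|z_k-z_l|$ satisfy $h_k\ge\frac2{\sqrt{17}}\,u_k/|z_k|$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $I$, \eqref{eq:product} and \eqref{eq:sums} give $\psi\ge\sqrt\kappa(1+r^2-x^2)$, which proves (a) there. For $x\ge r$ put $y(u)=\psi(x)$. Then
\[
y''+\Bigl(\frac1u+\frac u{x^2}\Bigr)y'+py=0,\qquad p=\pi^2-\frac\chi{x^2}\in[\tfrac23\pi^2,\pi^2],
\]
and $p$ increases. The energy $y^2+y'^2/p$ starts at $\kappa$ and has derivative at most $-2y'^2/(\pi^2u)$. For $u\le1/2$, \eqref{eq:product} gives $0<y\le\sqrt\kappa e^{-u^2}$. Hence $\int_0^{1/2}y'^2\ge c\kappa$, and the energy is at most $(1-c)\kappa$ for $u\ge1/2$. This completes (a).

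The function $w=\sqrt{ux}\,y$ solves
\[
w''+(p+p_1)w=0,\qquad p_1=\frac1{4u^2}-\frac1{x^2}+\frac{3u^2}{4x^4}\in\Bigl[-\frac3{4u^2},\frac1{4u^2}\Bigr].
\]
The logarithmic derivative of $w^2+w'^2/p$ is at most $Cu^{-2}$, and the value at $u=1/2$ is at most $C\kappa(1+s)$. This gives (b). For $u\ge u_1$ we have $p+p_1\le17\pi^2/16$, so Sturm comparison gives $u_{k+1}-u_k\ge4/\sqrt{17}$. Therefore
\[
z_{k+1}-z_k=(u_{k+1}-u_k)\frac{u_k+u_{k+1}}{z_k+z_{k+1}}\ge\frac2{\sqrt{17}}\frac{u_{k+1}}{z_{k+1}}.
\]
Since $u_k/z_k$ increases and $2z_1>1$, (c) follows.
\end{proof}

At least half of a set $A$ lies at distance at least $|A|/8$ from $\partial I$. Hence
\begin{equation}\label{eq:measure}
\int_A\min\{1,|x^2-r^2|\}\,dx\ge c\min\{|A|,s|A|^2\}.
\end{equation}
By Lemma~\ref{lem:pointwise}(a), as in \cite{Z},
\begin{equation}\label{eq:Dalpha}
D_0(E)=\int_{E\triangle I}|\psi^2-\kappa|\ge c\kappa\min\{|E\triangle I|,s|E\triangle I|^2\}.
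\end{equation}

Let $L=\{z\in\C:|z^2-r^2|\le1/4\}$. By \eqref{eq:product}, $|\psi|^2\le C\kappa$ on $L$.

\begin{lemma}[Diagonalization]\label{lem:diag}
For $g\in PW$ let $v=g(0)/\psi(0)$ and $g_k=g(z_k)/(z_k\psi'(z_k))$. Then
\begin{equation}\label{eq:expansion}
g(x)=v\psi(x)+\sum_{k\ne0}g_k\frac{x\psi(x)}{x-z_k},\qquad q(g)=\sum_{k\ne0}\frac{z_k^2}{u_k^2}|g_k|^2,
\end{equation}
with convergence in $PW$. Moreover,
\begin{align}
\|g-v\psi\|_2^2&\le q(g),\label{eq:L2}\\
|g-v\psi|^2&\le C(1+s)^2q(g)\max\{|\psi|^2,\kappa\}\quad\text{on }\R\cup L.\label{eq:sup}
\end{align}
\end{lemma}

\begin{proof}
Two integrations by parts in the Fourier integral give $x\psi(x)=A\sin\pi x+O(e^{\pi|\im x|}/|x|)$ with $A\ne0$. The zeros are separated, so $x\psi(x)$ is of sine type. The Lagrange series at the zeros of a sine-type function of type $\pi$ converges in $PW$ for every $g\in PW$ \cite[Lecture 22]{Levin}. This is the first formula.

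Put $e_k=\psi/(x-z_k)\in PW$. The integral of $(\lambda_0-\one_I)\psi h$ vanishes for all $h\in PW$. For $k\ne l$ we have $e_ke_l=\psi(e_k-e_l)/(z_k-z_l)$, so $Q(e_k,e_l)=0$. Since $e_k^2=(\psi e_k)'-2\psi e_k'$,
\[
Q(e_k)=-\bigl[\psi e_k\bigr]_{-r}^r=s\kappa/u_k^2.
\]
As $xe_k=\psi+z_ke_k$, the second formula follows.

By Cauchy--Schwarz, $|g-v\psi|^2\le q(g)S|\psi|^2$, where
\[
S(x)=\sum_{k\ne0}\frac{u_k^2}{z_k^2}\frac{|x|^2}{|x-z_k|^2}
=\sum_{k\ge1}\frac{u_k^2}{z_k^2}\frac{2|x|^2(z_k^2+|x|^2)}{|z_k^2-x^2|^2}.
\]
On $I$ this gives $S\le2xm(x)\le\pi^2r^2$. Thus $\int_IS\psi^2\le-\int_Ix(\psi^2)'=\lambda_0-s\kappa$, and
\[
\lambda_0\|g-v\psi\|_2^2=Q(g)+\int_I|g-v\psi|^2\le s\kappa\,q(g)+(\lambda_0-s\kappa)q(g).
\]
This is \eqref{eq:L2}. On $L$ we have $|z_k^2-x^2|\ge u_k^2/3$ and $|x|\le z_k$, so $S\le C(1+s)^2$. For real $x$, partial fractions and \eqref{eq:sums} give $S=(x^2-r^2)m'-\chi+2r^2m/x$. By \eqref{eq:ode}, this means
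\[
S\psi^2=(x^2-r^2)\bigl(\psi'^2+2\psi\psi'/x\bigr)+(\pi^2x^2-2\chi)\psi^2 .
\]
For real $x\notin I\cup L$, Lemma~\ref{lem:pointwise}(b) bounds this by $C\kappa(1+s)|x|/u\le C\kappa(1+s)^2$.
\end{proof}

The analogue of the following concavity property on the circle is proved in \cite{GT}. We need a quantitative form.

\begin{lemma}\label{lem:concave}
We have $\lambda_0'(s)=\kappa$ and $\lambda_0''(s)\le-\chi\kappa/r$. Furthermore,
\[
\kappa\asymp1-\lambda_0(s)\asymp(1+s)^{1/2}e^{-\pi s},\qquad \lambda_0(s)-\lambda_1(s)\asymp s\kappa.
\]
\end{lemma}

\begin{proof}
The eigenvalue is simple, so $\lambda_0$ and $\psi_s$ depend smoothly on $s$. Let $g=\partial_s\psi_s$, which is real, even and orthogonal to $\psi$. Differentiating the eigenvalue equation gives, for real even $h\in PW$,
\[
Q(g,h)+\lambda_0'\langle\psi,h\rangle=\psi(r)h(r).
\]
Taking $h=\psi$ gives $\lambda_0'=\kappa$. Taking $h=g$ gives $q(g)=\theta/s$, where $\theta=g(r)/\psi(r)$. Since $\int_Ig\psi=0$, there is $x_0\in[0,r]$ with $g(x_0)=0$. We have $g_{-k}=g_k$, so \eqref{eq:expansion} yields
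\[
\theta=\sum_{k\ge1}g_k\Bigl(\frac{2x_0^2}{z_k^2-x_0^2}-\frac{2r^2}{u_k^2}\Bigr),\qquad
\theta^2\le q(g)\sum_{k\ge1}\frac{2r^4}{u_k^2z_k^2}=\theta r\sum_{k\ge1}\Bigl(\frac1{u_k^2}-\frac1{z_k^2}\Bigr).
\]
Consequently $\lambda_0''/\kappa=2\theta-m(r)\le-2r\sum_{k\ge1}z_k^{-2}=-\chi/r$.

By concavity, $\lambda_0(s+1)-\lambda_0(s)\le\kappa\le\lambda_0(s)-\lambda_0(s-1)$ for $s>1$, and $\kappa\to1$ as $s\to0$. The comparisons now follow from the asymptotics of $\lambda_0,\lambda_1$ at $0$ and $\infty$, and from continuity.
\end{proof}

\begin{prop}[Local comparison]\label{prop:local}
There is an absolute constant $\varepsilon_0>0$ such that the following holds for $f\in PW$ with $\|f\|_2=1$.
\begin{enumerate}
\item[(a)] If $|f(r)|=|f(-r)|$ and $q(f)\le\varepsilon_0(1+s)^{-2}$, then
\[
\frac12\le\frac{|f(x)|^2-|f(r)|^2}{\psi(x)^2-\kappa}\le2,\qquad x\in\R\setminus\{\pm r\}.
\]
\item[(b)] If $\Delta(f,I+a)\le\varepsilon_0s\kappa(1+s)^{-2}$ for some $a$, then $\mathcal D(E)\le2\Delta(f,E)$ for all $E$ with $|E|=s$.
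\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eq:L2}, $\bigl||v|-1\bigr|\le\sqrt{\varepsilon_0}$, where $v=f(0)/\psi(0)$. The entire function $h(z)=f(z)\overline{f(\bar z)}-|v|^2\psi(z)^2$ satisfies $h(r)=h(-r)$. By \eqref{eq:sup}, $|h|\le C\sqrt{\varepsilon_0}\max\{|\psi|^2,\kappa\}$ on $\R\cup L$. The maximum principle on $L$, applied to $(h(z)-h(r))/(z^2-r^2)$, and Lemma~\ref{lem:pointwise}(a) give, for real $x$,
\[
|h(x)-h(r)|\le C\sqrt{\varepsilon_0}\max\{\psi^2,\kappa\}\min\{1,|x^2-r^2|\}\le C\sqrt{\varepsilon_0}\,|\psi^2-\kappa|.
\]
It remains to note that $|f|^2-|f(r)|^2=|v|^2(\psi^2-\kappa)+h-h(r)$.

(b) Translate $f$ and $E$ so that $\int_{I+a}|f|^2$ is maximal at $a=0$. Then (a) applies, and
\[
\Delta(f,E)=Q(f)+\int(\one_I-\one_E)\bigl(|f|^2-|f(r)|^2\bigr)\ge\tfrac12D_0(E).\qedhere
\]
\end{proof}

\section{The function estimate}\label{sec:function}

We use the weighted Hilbert inequality of Montgomery and Vaughan \cite[Theorem 2]{MV}. For distinct real numbers $z_k$ with gaps $h_k$, and finitely many nonzero $a_k$, it states that
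\begin{equation}\label{eq:MV}
\Bigl|\sum_{k\ne l}\frac{\langle a_k,a_l\rangle}{z_k-z_l}\Bigr|\le\frac{3\pi}2\sum_k\frac{\|a_k\|^2}{h_k}.
\end{equation}
The vector form follows from the scalar one by summing over coordinates. In the same way we extend $Q$, $q$, \eqref{eq:expansion} and \eqref{eq:L2} to vector-valued functions.

\begin{proof}[Proof of Theorem~\ref{thm:function}]
Assume until Step 5 that $E$ is a union of $n$ bounded intervals with disjoint closures.

\step{Step 1: straighten the set.}
The rational function $R(z)=\exp\int_E(t-z)^{-1}dt$ maps the upper half-plane into itself. On $\R$ it is negative exactly in the interior of $E$, and $R(z)=1-s/z+O(z^{-2})$. Put $\phi=r(1+R)/(1-R)$. Then $\phi$ also preserves the upper half-plane, $\phi(z)\sim z$ at infinity, and $\phi^{-1}(I)=E$ up to finitely many points. Thus
\begin{equation}\label{eq:phi}
\phi(z)=z-t_0+\sum_{j=1}^{n-1}\frac{\mu_j}{t_j-z},\qquad \int_E\frac{dt}{t-z}=\int_I\frac{dt}{t-\phi(z)},
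\end{equation}
with $t_j\in\R$ and $\mu_j>0$. Let $X$ be the symmetric $n\times n$ matrix with diagonal $t_0,\dots,t_{n-1}$, entries $X_{0j}=X_{j0}=\sqrt{\mu_j}$ for $j\ge1$, and zeros elsewhere. Let $e$ be the basis vector of index $0$, let $\Pi$ be the orthogonal projection onto $e^\perp$, and put $H_y=X+y(1-\Pi)$. The Schur complement formula gives
\[
\langle(H_y-z)^{-1}e,e\rangle=\frac1{y-\phi(z)}.
\]
For real $y$, the spectral measure $\sigma_y$ of $H_y$ at $e$ therefore has mass $1/\phi'(x)$ at each solution of $\phi(x)=y$. Changing variables on each branch of $\phi$, we get $\iint h\,d\sigma_y\,dy=\int h\,dx$. Hence
\[
Vh(y)=h(H_y)e
\]
is an isometry from $L^2(\R)$ into $L^2(\R;\C^n)$, and $V((g\circ\phi)h)=g\,Vh$. In particular $V(g\circ\phi)=ge$, and $\phi$ preserves Lebesgue measure.

For $f\in PW$ and $|\tau|\le1/2$ put
\[
F=Vf,\qquad W_\tau(y)=e^{2\pi i\tau(y\Pi-X)},\qquad F_\tau=W_\tau F=V\bigl(e^{2\pi i\tau(\phi(x)-x)}f\bigr).
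\]
The matrix $W_\tau(y)$ is unitary for real $y$. Fourier inversion gives
\[
F_\tau(y)=\int_{-1/2}^{1/2}\widehat f(\xi)\exp\Bigl(2\pi i\bigl[(\xi-\tau)X+y(\xi(1-\Pi)+\tau\Pi)\bigr]\Bigr)e\,d\xi .
\]
So $F_\tau$ is entire and $\|F_\tau(y)\|\le\|\widehat f\|_1e^{\pi|\im y|}$. By the Paley--Wiener theorem its coordinates belong to $PW$. Since $\phi^{-1}(I)=E$,
\[
\Delta(f,E)=Q(F_\tau)\ge0 .
\]
Write $\delta=\Delta(f,E)/(s\kappa)$, $v=F(0)/\psi(0)$, $v_\tau=e^{-2\pi i\tau X}v$ and $A_k=F(z_k)/(z_k\psi'(z_k))$. Lemma~\ref{lem:diag} gives
\begin{gather}
F_\tau(y)=\psi(y)v_\tau+\sum_{k\ne0}\frac{y\psi(y)}{y-z_k}W_\tau(z_k)A_k,\label{eq:Ftau}\\
\sum_{k\ne0}\frac{z_k^2}{u_k^2}\|A_k\|^2=\delta,\qquad \|F_\tau-\psi v_\tau\|_2^2\le\delta.\label{eq:Fclose}
\end{gather}

\step{Step 2: differentiate in $\tau$.}
At $y=r$ the series \eqref{eq:Ftau} converges uniformly in $\tau$. Apply the operator $\partial_\tau-2\pi i(r\Pi-X)$, which annihilates $F_\tau(r)$, and divide by $-2\pi ir\psi(r)$. In the sense of distributions on $(-1/2,1/2)$,
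\begin{equation}\label{eq:residue}
\Pi v_\tau+\sum_{k\ne0}\Pi a_k(\tau)=0,\qquad a_k(\tau)=W_\tau(z_k)A_k.
\end{equation}
We have $\partial_\tau\langle a_k,a_l\rangle=2\pi i(z_k-z_l)\langle\Pi a_k,\Pi a_l\rangle$. For finite sums, \eqref{eq:MV} at $\tau=\pm1/2$ and Lemma~\ref{lem:pointwise}(c) therefore give
\begin{align*}
\int_{-1/2}^{1/2}\Bigl\|\sum_k\Pi a_k\Bigr\|^2d\tau
&\le\sum_k\|A_k\|^2+\Bigl[\sum_{k\ne l}\frac{\langle a_k,a_l\rangle}{2\pi i(z_k-z_l)}\Bigr]_{-1/2}^{1/2}\\
&\le\sum_k\Bigl(1+\frac3{2h_k}\Bigr)\|A_k\|^2\le\frac{33}8\sum_k\frac{z_k^2}{u_k^2}\|A_k\|^2 .
\end{align*}
Thus the series in \eqref{eq:residue} converges in $L^2(d\tau)$, and
\begin{equation}\label{eq:key}
\int_{-1/2}^{1/2}\|\Pi v_\tau\|^2\,d\tau\le\frac{33}8\,\delta.
\end{equation}

\step{Step 3: choose the center.}
Let $\sigma=\sigma_0$, a probability measure depending only on $E$. Choose $a$ to minimize
\[
\rho=\int\bigl(1-|\sinc(x-a)|\bigr)\,d\sigma(x).
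\]
Identify $h(X)e$ with $h\in L^2(\sigma)$, so that $e$ is the constant function $1$. With $t=\sinc(x-x')\in[-1/4,1]$, the left side of \eqref{eq:key} equals
\[
\frac12\iint\Bigl(\frac{1+t}2|v(x)-v(x')|^2+\frac{1-t}2|v(x)+v(x')|^2\Bigr)d\sigma(x)\,d\sigma(x').
\]
The first term contributes at least $\frac38\|\Pi v\|^2$. The whole integrand is at least $(1-|t|)(|v(x)|^2+|v(x')|^2)$, so the expression is also at least $\rho\|v\|^2$. With $\gamma=\langle v,e\rangle$ we obtain
\begin{equation}\label{eq:v}
\|v-\gamma e\|^2\le11\delta,\qquad \rho|\gamma|^2\le\frac{33}8\delta .
\end{equation}
Together with \eqref{eq:Fclose}, this gives
\begin{equation}\label{eq:fphi}
\|f-\gamma\,\psi\circ\phi\|_2=\|F-\gamma\psi e\|_2\le(1+\sqrt{11})\sqrt\delta .
\end{equation}

\step{Step 4: replace $\phi$ by a translation.}
For $0<\ell\le1$ let $k_\ell(x)=\ell\sinc(\ell x)$. This is the reproducing kernel at $0$ for the band $[-\ell/2,\ell/2]$. Put $g=k_\ell(\cdot-a)$. As in Step 1, $Vg$ has its spectrum in the same band. Therefore
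\[
\langle g,k_\ell\circ\phi\rangle=\int\langle Vg(y),e\rangle k_\ell(y)\,dy=\langle Vg(0),e\rangle=\int g\,d\sigma .
\]
We have $1-\sinc(\ell x)\le\frac53(1-|\sinc x|)$, by monotonicity for $|x|\le1$, and because $|\sinc x|\le1/4$ for $|x|\ge1$. Hence
\[
\|k_\ell\circ\phi-k_\ell(\cdot-a)\|_2^2=2\ell\int\bigl(1-\sinc(\ell(x-a))\bigr)d\sigma\le\tfrac{10}3\rho\,\ell .
\]
Let $\ell(\theta)$ be the length of the symmetric interval $\{\widehat\psi>\widehat\psi(0)e^{-\theta}\}$. The layer-cake formula gives $\psi=\widehat\psi(0)\int_0^\infty e^{-\theta}k_{\ell(\theta)}\,d\theta$. Since $\widehat\psi$ is log-concave, $\ell(\theta)\le2\ell(\theta/2)$, and so
\[
\Bigl(\widehat\psi(0)\int_0^\infty e^{-\theta}\sqrt{\ell(\theta)}\,d\theta\Bigr)^2
\le2\widehat\psi(0)^2\int_0^\infty e^{-\theta}\ell(\theta/2)\,d\theta=2\|\widehat\psi\|_2^2=2 .
\]
Minkowski's inequality yields $\|\psi\circ\phi-\psi(\cdot-a)\|_2^2\le20\rho/3$. By \eqref{eq:v} and \eqref{eq:fphi},
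\[
\|f-\gamma\psi(\cdot-a)\|_2\le\bigl(1+\sqrt{11}+\sqrt{55/2}\,\bigr)\sqrt\delta\le10\sqrt\delta .
\]
This proves the theorem for $E$.

\step{Step 5: general sets.}
Choose finite unions of intervals $E_j$ of measure $s$ with $|E_j\triangle E|\to0$, and let $a_j$ be their centers. Then $\Delta(f,E_j)\to\Delta(f,E)$. Along a subsequence, either $a_j\to a$ or $|a_j|\to\infty$. In the first case the inequality passes to the limit. In the second, $\langle f,\psi(\cdot-a_j)\rangle\to0$, and the inequality holds for $E$ with any center.
\end{proof}

We record two further consequences of this proof. In both, $E$ is a finite union of intervals and $s$ is large.

\begin{lemma}[Values outside the set]\label{lem:tail}
If $\|f\|_2=1$ and $\Delta(f,E)\le s\kappa$, then for $t>0$
\[
|\{x\notin E:|f(x)|^2>t\}|\le C\Bigl(\frac{\kappa^2}{st^2}+\frac{\Delta(f,E)}t\Bigr).
\]
\end{lemma}

\begin{proof}
Let $g=f-\gamma\,\psi\circ\phi$. By \eqref{eq:fphi}, $|\gamma|\le C$ and
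\[
\int_{\R\setminus E}|g|^2=Q(Vg)+(1-\lambda_0)\|g\|_2^2\le\Delta(f,E)+C\kappa\delta\le C\Delta(f,E).
\]
Chebyshev's inequality handles the points where $|g|^2>t/4$. By Lemma~\ref{lem:pointwise}, $\psi(y)^2\le C\kappa(y^2-r^2)^{-1/2}$ outside $I$. So the set of $y\notin I$ with $|\gamma\psi(y)|^2>t/4$ has measure at most $C\kappa^2/(st^2)$, and so does its preimage under $\phi$.
\end{proof}

\begin{lemma}[Comparison of centers]\label{lem:center}
There is an absolute constant $\delta_0>0$ with the following property. Let $a$ be the center chosen in Step 3. If $K=\eta(E)/\kappa\le\delta_0s$ and $\alpha=|E\triangle(I+b)|\le s/10$, then $|a-b|\le C(\sqrt K+\alpha)$.
\end{lemma}

\begin{proof}
Translate so that $a=0$, and let $f$ be a top eigenfunction. Then $\delta=K/s$, and we may assume $\delta>0$ by replacing it with any slightly larger number. Put $\zeta(z)=\phi(z)-z$.

For $|\tau|\le1/2$ we have $|e^{-2\pi i\tau x}-1|^2\le C(1-|\sinc x|)$, so \eqref{eq:v} gives $\|v_\tau-v\|^2\le C\delta$. By \eqref{eq:Fclose},
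\[
\|(e^{2\pi i\tau\zeta}-1)f\|_2^2=\|F_\tau-F\|_2^2\le C\delta .
\]
Integrating in $\tau$ and using $d_0(f)^2\le C\delta$, we find $\int\psi^2\min\{1,\zeta^2\}\le C\delta$. By \eqref{eq:gauss}, if $\delta_0$ is small, then $|\zeta|\le\omega:=C\sqrt\delta$ on at least half of $[-\sqrt s,\sqrt s]$.

In the upper half-plane $\im\zeta\ge0$, so $\im\bigl(-\omega/(\zeta+i\omega)\bigr)$ is positive, bounded and harmonic. It is at least $1/2$ on the set just found, hence at least $c$ at $i\sqrt s$. Therefore $|\zeta(i\sqrt s)|\le C\sqrt\delta$. The derivative of $\int_I(t-z)^{-1}dt$ is $O(1/s)$ for $|z|\le r/2$, so \eqref{eq:phi} gives
\begin{equation}\label{eq:cauchy}
\Bigl|\int\frac{\one_E-\one_I}{t-i\sqrt s}\,dt\Bigr|\le\frac{C\sqrt\delta}s .
\end{equation}
Taking imaginary parts and using $|E|=|I|$, we obtain
\[
\int_{E\triangle I}\Bigl|\frac1{t^2+s}-\frac1{r^2+s}\Bigr|dt\le\frac{C\sqrt K}{s^2}.
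\]
On $I$ the integrand is at least $c\dist(t,\partial I)/s^3$. Hence $|E\triangle I|\le Cs^{3/4}$, and so $|b|\le r/4$. On $[-r/2,r/2]$ the integrand is at least $\frac12(t^2+s)^{-1}$. The set $G=[-r/2,r/2]\setminus E$ has measure at most $\alpha$, so Cauchy--Schwarz gives $\int_G(t^2+s)^{-1/2}\,dt\le C\alpha^{1/2}K^{1/4}/s$. The real part of \eqref{eq:cauchy} now yields
\[
\frac{c|b|}s\le\Bigl|\int(\one_{I+b}-\one_I)\frac{t\,dt}{t^2+s}\Bigr|\le\frac Cs\bigl(\sqrt\delta+\alpha+\alpha^{1/2}K^{1/4}\bigr).\qedhere
\]
\end{proof}

\section{From local to global stability}\label{sec:global}

For real $f\in PW$ write $U_t(f)=\{f^2>t\}$. A \emph{nodal interval} of $f$ is a component of $\{f\ne0\}$. Let $\alpha^*(U)$ be the infimum of $|U\triangle J|$ over bounded intervals $J$ of any length. Adjusting the length shows that $\alpha(E)\le2\alpha^*(E)$.

\begin{lemma}[Lowering the secondary peaks]\label{lem:flow}
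Let $f\in PW$ be real with only real zeros, let $J_0$ be a nodal interval, and let $0<\ell<\sup_{J_0}f^2$. There is a real $g\in PW$ such that $U_\ell(g)$ is a nonempty interval and:
\begin{enumerate}
\item[(a)] $\|g\|_2^2\ge\max\{\int_{J_0}f^2,\ \sup_{J_0}f^2\}$;
\item[(b)] $\beta(t)=|U_t(f)|-|U_t(g)|$ is nonnegative and nondecreasing on $(0,\ell]$, and there
\[
\alpha^*(U_t(f))\le\alpha^*(U_t(g))+2\beta(t);
\]
\item[(c)] either $g=f$, or $g^2=\ell$ at some point outside the closure of $U_\ell(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hadamard factorization, $(\log|f|)''=-\sum(x-w)^{-2}$, summed over the zeros $w$. The nodal intervals are bounded, since otherwise $f$ would decay exponentially on a half-line, which is impossible for $0\ne f\in PW$. Each contains exactly one critical point, and it is nondegenerate. Only finitely many critical points outside $J_0$ have $f^2>\ell$. We lower them to the level $\ell$ one at a time. Let $p$ be one of them.

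\step{Step 1: the flow.}
Consider the equation
\begin{equation}\label{eq:flow}
\partial_\tau f_\tau(x)=\frac{f_\tau'(x)}{x-p_\tau},\qquad f_\tau'(p_\tau)=0,\qquad f_0=f,\quad p_0=p.
\end{equation}
The right side is $\int_0^1f_\tau''(p_\tau+\theta(x-p_\tau))\,d\theta$. It lies in $PW$, has norm at most $2\pi^2\|f_\tau\|_2$, and depends smoothly on $(f_\tau,p_\tau)$. The implicit function theorem determines $p_\tau$ from $f_\tau$, so \eqref{eq:flow} has a local solution. We follow it while $f_\tau(p_\tau)^2\ge\ell$.

The function $f_\tau$ is constant along the real or complex trajectories of $\dot x=-1/(x-p_\tau)$. A trajectory on which $|f_\tau|^2<\ell$ cannot meet $p_\tau$, so it exists forward and backward in time. Hence the zeros of $f_\tau$ are the transported zeros of $f$, and they stay real.

The two zeros next to $p_\tau$ approach each other. Thus $-f_\tau''(p_\tau)/f_\tau(p_\tau)$ stays above a positive constant. Since $\partial_\tau(f_\tau(p_\tau))=f_\tau''(p_\tau)$, the value $|f_\tau(p_\tau)|$ decreases at least exponentially. On bounded time intervals $\|f_\tau\|_2$ is bounded and the critical point is uniformly nondegenerate. So the solution continues until $f_\tau(p_\tau)^2=\ell$, and we stop there.

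Every other nodal interval is transported by a map with derivative $\exp\int(x-p_\tau)^{-2}d\tau\ge1$. Its peak value is unchanged, and the integral of $f_\tau^2$ over it does not decrease. After all the secondary peaks have been lowered, we obtain $g$ satisfying (a) and (c).

\step{Step 2: the level sets.}
If $A$ is a finite union of bounded intervals whose endpoints follow trajectories, then
\begin{equation}\label{eq:transport}
\partial_\tau|A|=\int_A\frac{dx}{(x-p_\tau)^2}\quad\text{if }p_\tau\notin A,\qquad
\partial_\tau|A|=-\int_{\R\setminus A}\frac{dx}{(x-p_\tau)^2}\quad\text{if }p_\tau\in A.
\end{equation}
For $t<\ell$ the second formula applies to $U=U_t(f_\tau)$. It shows that $\beta$ is nonnegative and nondecreasing.

The number $\alpha^*(U)$ is the minimum of finitely many smooth functions $|U\triangle J|$ of $\tau$, where $J$ runs over the convex hulls of consecutive components of $U$. For almost every $\tau$ its derivative equals that of a minimizing one. If $p_\tau\in J$, this derivative is nonnegative. Otherwise suppose, by symmetry, that $p_\tau$ lies to the right of the right endpoint $b$ of $J$. Extending $J$ to $p_\tau$ does not reduce $|U\triangle J|$, so at least half of $(b,p_\tau)$ lies outside $U$. Therefore
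\[
\int_{\R\setminus U}\frac{dx}{(x-p_\tau)^2}\ge\int_b^{(b+p_\tau)/2}\frac{dx}{(x-p_\tau)^2}=\frac1{p_\tau-b}\ge\int_J\frac{dx}{(x-p_\tau)^2}.
\]
The complement of $U\triangle J$ lies in $J\cup(\R\setminus U)$, so \eqref{eq:transport} gives $\partial_\tau\alpha^*(U)\ge2\partial_\tau|U|$ in both cases. Integrating proves (b) for $t<\ell$, and we let $t\uparrow\ell$.
\end{proof}

\begin{prop}[Set estimate]\label{prop:set}
There are absolute constants $s_0,\varepsilon_1>0$ such that the following holds for every finite union of intervals $E$ with $|E|=s$, where $K=\eta(E)/\kappa$.
\begin{enumerate}
\item[(a)] If $K\le\varepsilon_1s(1+s)^{-2}$, then $\mathcal D(E)\le2\eta(E)$.
\item[(b)] If $s\ge s_0$, then $\alpha(E)\le C\bigl(\log(1+K)+1/s\bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be given by Lemma~\ref{lem:real}, and write $\eta=\eta(E)$. By Theorem~\ref{thm:function}, after a translation and a change of sign,
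\begin{equation}\label{eq:d}
\|f-\psi\|_\infty\le d:=\|f-\psi\|_2\le C\sqrt{K/s}.
\end{equation}
In Steps 1--4, $s$ is large. In Steps 1--3 we also assume $K\le K_0$, where $K_0$ is a small absolute constant.

\step{Step 1: decompose the deficit.}
Put $K'=K+\kappa$. By \eqref{eq:gauss} and \eqref{eq:d}, $f(0)^2>\kappa$. The nodal interval $J_0$ containing $0$ contains $\{x\in I:\psi(x)>d\}$, so
\[
\int_{\R\setminus J_0}f^2\le2d^2+2sd^2+2(1-\lambda_0(s))\le CK'.
\]
Apply Lemma~\ref{lem:flow} with $\ell=\kappa$. Write $J=U_\kappa(g)$, $\tilde s=|J|$ and $N=\|g\|_2^2\ge1-CK'$. We have
\begin{align*}
\int\min\{f^2,\kappa\}&=1-\lambda_0(s)+\eta+\kappa s-\int_{E\triangle U_\kappa(f)}|f^2-\kappa|,\\
\int\min\{g^2,\kappa\}&=N(1-\lambda_0(\tilde s))+\Delta(g,J)+\kappa\tilde s .
\end{align*}
The difference of the left sides is $\int_0^\kappa\beta$. With $B=\lambda_0(s)+\kappa(\tilde s-s)-\lambda_0(\tilde s)$, we get
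\begin{equation}\label{eq:identity}
\eta=\int_{E\triangle U_\kappa(f)}|f^2-\kappa|+\int_0^\kappa\beta+\Delta(g,J)+B+(N-1)(1-\lambda_0(\tilde s)).
\end{equation}
By Lemma~\ref{lem:concave}, $B\ge c\kappa\min\{|s-\tilde s|,|s-\tilde s|^2\}$. Hence
\[
1-\lambda_0(\tilde s)=1-\lambda_0(s)+B+\kappa(s-\tilde s)\le C(\kappa+B).
\]
The last term of \eqref{eq:identity} is therefore at least $-CK'(\kappa+B)$, and the other four are nonnegative. As $K'$ is small,
\begin{equation}\label{eq:terms}
\int_{E\triangle U_\kappa(f)}|f^2-\kappa|+\int_0^\kappa\beta+\Delta(g,J)+B\le C\kappa K'.
\end{equation}
In particular $|s-\tilde s|\le1$, so $\lambda_0'(\tilde s)\asymp1-\lambda_0(\tilde s)\asymp\kappa$. Returning to \eqref{eq:identity}, we see that $1/2\le N\le2$.

\step{Step 2: the linear range.}
Let $t=\kappa/2$. By \eqref{eq:terms} and the monotonicity of $\beta$, both $|E\setminus U_t(f)|$ and $\beta(t)$ are at most $CK'$. Lemma~\ref{lem:tail}, applied to $(f,E)$ and to $(g/\sqrt N,J)$, gives
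\[
|U_t(f)\setminus E|+|U_t(g)\setminus J|\le C(K'+1/s).
\]
Since $\kappa\le C/s$, Lemma~\ref{lem:flow}(b) yields
\[
\alpha^*(E)\le|E\triangle U_t(f)|+|U_t(g)\setminus J|+2\beta(t)\le C(K+1/s).
\]
This proves (b) for $K\le K_0$.

\step{Step 3: the quadratic range.}
Let $\varepsilon_2$ be a small absolute constant. Suppose $K\le\varepsilon_2/s$, and take $s$ so large that $\kappa\le\varepsilon_2/s$. Translate so that $J=I_{\tilde s}$. By \eqref{eq:terms}, Proposition~\ref{prop:local}(a) applies to $g/\sqrt N$, with $\tilde s$ in place of $s$. It shows that $g^2<\kappa$ outside $\overline J$, so $g=f$ by Lemma~\ref{lem:flow}(c). It also gives
\[
|f^2-\kappa|\asymp|\psi_{\tilde s}^2-\lambda_0'(\tilde s)|\ge c\kappa\min\{1,|x^2-\tilde s^2/4|\}.
\]
By \eqref{eq:measure} and \eqref{eq:terms}, $|s-\tilde s|\le|E\triangle J|\le C\sqrt{\varepsilon_2}/s$. On $I\triangle J$ we then have $|x^2-\tilde s^2/4|\le1/4$, and hence $|f^2-\kappa|\le C\kappa$. Consequently
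\[
\Delta(f,I)-\eta=\int(\one_E-\one_I)(f^2-\kappa)\le\int(\one_J-\one_I)(f^2-\kappa)\le C\sqrt{\varepsilon_2}\,\kappa/s .
\]
For small $\varepsilon_2$, Proposition~\ref{prop:local}(b) gives $\mathcal D(E)\le2\eta$. This proves (a) for large $s$.

\step{Step 4: the exponential range.}
Let $K\ge K_0$ and $\Lambda=\int_{\R\setminus E}f^2\le CK\kappa$. If $\Lambda\ge1/(2s)$, then $K\ge e^s$, and (b) follows from $\alpha(E)\le2s$. So assume $\Lambda<1/(2s)$.

If $K\ge s^{1/4}$, let $J_0$ contain a maximum point of $f^2$. Then $\sup_{J_0}f^2\ge(1-\Lambda)/s\ge1/(2s)$. If $K<s^{1/4}$, then \eqref{eq:gauss} and \eqref{eq:d} give $f\ge cs^{-1/4}$ on $[-\sqrt s,\sqrt s]$, and we let $J_0$ contain this interval. In both cases Lemma~\ref{lem:flow} applies with $\ell=\Lambda$, and $N=\|g\|_2^2\ge c(1+K)^{-4}$.

Write $U=U_\Lambda(f)$, $\tilde s=|U_\Lambda(g)|$ and $b=s-\tilde s$. By Chebyshev's inequality $|U\setminus E|\le1$, so $\tilde s\le|U|\le s+1$. Since $\beta\ge0$,
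\[
N(1-\lambda_0(\tilde s))+\Lambda\tilde s\le\int\min\{g^2,\Lambda\}\le\int\min\{f^2,\Lambda\}\le\Lambda+\Lambda s .
\]
If $b>0$, Lemma~\ref{lem:concave} gives $1-\lambda_0(\tilde s)\ge c\kappa e^{2b}$, and therefore $e^{2b}\le C(1+K)^5(1+b)$. In any case $b\le C\log(1+K)$. Finally $|E\triangle U|\le2+b$ and $\alpha^*(U)\le2\beta(\Lambda)\le2(1+b)$. This completes (b).

\step{Step 5: bounded $s$.}
Fix $s_0$ so that the preceding steps hold for $s\ge s_0$. For $s\le s_0$ we have $\lambda_0/(s\kappa)\le C$, and \eqref{eq:d} gives
\[
\Delta(f,I)=Q(f-\psi)\le\lambda_0d^2\le C\eta .
\]
If $\varepsilon_1$ is small, Proposition~\ref{prop:local}(b) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:disc}(i)]
By Lemma~\ref{lem:concave} we may replace $1-\lambda_0$ by $\kappa$. We use that $\eta(E)\le\Delta(f,E)$, and write $K=\eta(E)/\kappa$.

\step{Step 1: small deficit.}
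The functionals $\eta$ and $\mathcal D$ are continuous in $|E\triangle E'|$, so Proposition~\ref{prop:set}(a) extends to all measurable $E$ with $K<\varepsilon_1s(1+s)^{-2}$. For such $E$, \eqref{eq:Dalpha} gives $\min\{\alpha,s\alpha^2\}\le CK$ with $\alpha=|E\triangle(I+a_E)|$. In particular $\alpha\le C$, and the set term of \eqref{eq:main} is controlled.

For any $E$, applying Theorem~\ref{thm:function} to $f$ and to $\psi(\cdot-a_E)$ and using the triangle inequality gives
\begin{equation}\label{eq:aE}
s\kappa\,d_{a_E}(f)^2\le C\bigl(\Delta(f,E)+\mathcal D(E)\bigr).
\end{equation}
This controls the function term. Since $\eta\le\mathcal D$ by definition, Theorem~\ref{thm:disc}(i) is proved.

\step{Step 2: the remaining finite unions.}
Let $E$ be a finite union of intervals with $K\ge\varepsilon_1s(1+s)^{-2}$. We may increase $s_0$ by an absolute amount. If $s\le s_0$, then $K\ge cs$, while the set term is at most $Cs$ for any center. We take $a$ from Theorem~\ref{thm:function}.

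If $s>s_0$, choose $b$ with $|E\triangle(I+b)|=\alpha(E)=:\alpha$. Since $K\ge c/s$, Proposition~\ref{prop:set}(b) gives $\alpha\le C\log(1+K)$. Hence $\alpha e^{c\alpha}\le CK$ for a small absolute $c$, and $\alpha\le C\sqrt K$. If $K>\delta_0s$, then $s\,d_b(f)^2\le2s\le CK$. Otherwise Lemma~\ref{lem:center} gives $|a-b|\le C\sqrt K$, and by \eqref{eq:gauss}
\[
d_b(f)^2\le2d_a(f)^2+2|a-b|^2\|\psi'\|_2^2\le C\,\frac{\Delta(f,E)}{s\kappa}.
\]
So \eqref{eq:main} holds at $b$.

\step{Step 3: general sets.}
Approximate $E$ as in Step 5 of Section~\ref{sec:function}. If the centers have a convergent subsequence, \eqref{eq:main} passes to the limit. If they tend to infinity, the two distances tend to their largest possible values $\sqrt2$ and $2s$, and \eqref{eq:main} holds for $E$ at any center.
\end{proof}

The bounds \eqref{eq:cor} follow from Lemma~\ref{lem:concave} and the inequality $e^{c\alpha}/(1+s\alpha)\ge c/(1+s)$, valid for $c\le1$.

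\section{Optimality of the weights}\label{sec:sharp}

The first two examples are those of \cite{Z}; we keep track of their dependence on $s$.

Let $\psi_{1,s}$ be a real normalized second eigenfunction of $I$. For $0<t^2\le1/2$ put $f_t=\sqrt{1-t^2}\,\psi+it\psi_{1,s}$. By Bessel's inequality, for every $a$,
\[
|\langle f_t,\psi(\cdot-a)\rangle|^2=(1-t^2)\langle\psi,\psi(\cdot-a)\rangle^2+t^2\langle\psi_{1,s},\psi(\cdot-a)\rangle^2\le1-t^2 .
\]
Thus $d_a(f_t)^2\ge t^2$ at every center, while $\Delta(f_t,I)=(\lambda_0-\lambda_1)t^2$. So the first factor in \eqref{eq:cor} has the optimal order.

Next let $0<\alpha\le s$, $\varepsilon=\alpha/2$ and $E=(-r,r-\varepsilon)\cup(r,r+\varepsilon)$. Then $\alpha(E)=\alpha$. If $s\alpha\le1/4$, then $|x^2-r^2|\le s\alpha$ on $E\triangle I$, and \eqref{eq:product} gives $\eta(E)\le D_0(E)\le C\kappa s\alpha^2$. In all cases, Lemma~\ref{lem:concave} gives
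\[
\eta(E)\le\lambda_0(s)-\lambda_0(s-\varepsilon)\le\varepsilon\lambda_0'(s-\varepsilon)\le C\kappa\alpha e^{\pi\alpha/2}.
\]
Together these prove \eqref{eq:upper}. The choice $\alpha=\min\{s,1\}$ shows that the second factor in \eqref{eq:cor} has the optimal order.

\begin{proof}[Proof of Theorem~\ref{thm:disc}(ii) and (iii)]\leavevmode
\step{Step 1: upper bounds.}
We argue as in \cite[Section 1.2]{Z}. Let $f$ be a top eigenfunction, take $a$ from Theorem~\ref{thm:function}, and write $\psi(\cdot-a)=\gamma f+h$ with $h\perp f$. Then $\|h\|_2^2\le100\eta(E)/(s\kappa)$ and
\[
\mathcal D(E)\le|\gamma|^2\eta(E)+\Delta(h,E)\le\eta(E)+\lambda_0\|h\|_2^2 .
\]
This is the upper bound for $S_s$. For $s\le1$ it gives $\mathcal D\le C\eta$, and the upper bounds in (iii) follow from \eqref{eq:aE} and \eqref{eq:Dalpha}. For $s\ge1$, either (i) applies, or $\Delta(f,E)\ge c\kappa/s$ while the left sides of \eqref{eq:Z1} and \eqref{eq:Z2} are at most $6$. In both cases the constant $Cs/\kappa$ suffices. The lower bounds in (iii) come from the two examples above.

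\step{Step 2: a set with many small holes.}
Fix a large integer $n$ and let $s\to\infty$. Put $x_j=jr/n$ for $|j|<n$, and let $G$ be the union of the intervals of radius $e^{-s/n}$ about these points. Take $E\supset I\setminus G$ with $|E|=s$ and $E\cap G=\emptyset$.

If $|a|\le r$, one of the holes lies within $2r/n$ of $a$, so \eqref{eq:Dalpha} and \eqref{eq:gauss} give $D_a(E)\ge e^{-Cs/n}$. If $|a|>r$, then $D_a(E)\ge\lambda_0-\frac12-|G|\ge\frac14$. Hence $\mathcal D(E)\ge e^{-Cs/n}$.

Put $M=2n(2n-1)$, $\theta=1-1/n$ and
\[
f(x)=\psi_{\theta s}(\theta x)\,\sinc^M\Bigl(\frac x{nM}\Bigr)\prod_{|j|<n}(x-x_j)^{2n}.
\]
The factor multiplying $\psi_{\theta s}(\theta x)$ has type $\pi/n$. It is at most $C_ns^M$ on $\R$ and at most $C_ns^Me^{-2s}$ on $G$, where $C_n$ depends only on $n$. Thus $f\in PW$ and
\[
\int_{\R\setminus E}f^2\le C_ns^{2M}\bigl(1-\lambda_0(\theta s)+e^{-4s}\bigr).
\]
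Also $\|f\|_2\ge|f(1)|\ge s^{-1/4}/C_n$ by \eqref{eq:gauss}. Therefore $\eta(E)\le e^{-\pi\theta s+o(s)}$, and $\liminf s^{-1}\log S_s\ge\pi-C/n$. Letting $n\to\infty$ and using Step 1, we obtain $\log S_s\sim\pi s$.
\end{proof}

\end{document}
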